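\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tm}{\overline\tau}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Consensus from a single estimate in the Hegselmann-Krause and
Cucker-Smale models with normalized weights and delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Haskovec's theorem that the Hegselmann-Krause model
with normalized weights reaches consensus exponentially fast, for every bounded
variable delay, every initial datum and every positive influence function.
The agents are compared with one auxiliary trajectory, chosen so that a constant
is subtracted from all communication weights. One maximum-norm estimate, applied
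twice, then gives first boundedness and then decay, with the rate and the
prefactor of the original proof. No convex geometry, no differential inequality
for the diameter and no iteration over time intervals are needed.
The same estimate yields flocking in the Cucker-Smale model, and it applies to
both mean-field equations without particle approximation.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}

This paper concerns the long-time behavior of two models of collective dynamics
in which information arrives with a delay $\tau(t)\in[0,\tm]$.
For any function $h$ of time we write $\wt h(t):=h(t-\tau(t))$.
In the delayed Hegselmann-Krause model \cite{HK}, the opinions
$x_1(t),\dots,x_N(t)\in\R^d$ of $N$ agents obey
\begin{equation}\label{eq:HK}
  \dot x_i=\sum_{j=1}^N\psi_{ij}\,(\wt x_j-x_i),\qquad i=1,\dots,N,
\end{equation}
with continuous data prescribed on $[-\tm,0]$.
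The weights are built from a positive \emph{influence function} $\psi$ by
\begin{equation}\label{psi}
  \psi_{ii}:=0,\qquad
  \psi_{ij}:=\frac{\psi(|\wt x_j-x_i|)}{\sum_{l\neq i}\psi(|\wt x_l-x_i|)}
  \quad\text{for } j\neq i,
\end{equation}
so that
\begin{equation}\label{rows}
  \psi_{ii}=0,\qquad \sum_{j=1}^N\psi_{ij}=1\qquad\text{for all } i.
\end{equation}

Choi, Paolucci and Pignotti \cite{CPP} showed that the opinions reach consensus
if the delay is small. Haskovec \cite{H} removed this restriction and obtained an
explicit exponential rate. His proof combines three lemmas: a bound on the radius
of the group, a geometric estimate for two convex combinations, and a
Halanay-type inequality. The last is applied to the group diameter, which has to
be differentiated piecewise.
Other proofs of delay-independent consensus use nonnegative matrix theory
\cite{SB}, or show that the group shrinks over several consecutive delay intervals
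and then iterate \cite{H2,RC,CP}. They cover weights that we do not treat, but the
step-by-step arguments are longer and lose the rate of \cite{H}: there is no
rate in \cite{H2}, and the one in \cite{CP} is exponentially small in $\tm$.
For recent results that also allow a reaction delay, see \cite{CHP}.

Our proof has one ingredient. Suppose that $\psi_{ij}\ge\mu\ge0$ for $j\neq i$,
and let $z$ solve
\begin{equation}\label{eq:z}
  \dot z+z=\wt z+\mu\sum_{j=1}^N(\wt x_j-\wt z).
\end{equation}
Then the deviations $x_i-z$ solve the same linear system as the $x_i$, except that
the delayed terms have the coefficients $\psi_{ij}-\mu$, whose absolute values add
up to $1-(N-2)\mu$. The argument that shows boundedness when this sum equals one
shows decay when it is smaller. We therefore run it twice: with $\mu=0$, which
bounds the solution and produces a positive $\mu$, and then with that $\mu$.
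The geometric lemma and the differentiation of the diameter disappear, and the
other two lemmas of \cite{H} become one short computation.

The devices involved have classical antecedents. Removing a common part from the
rows of a stochastic matrix is Doeblin's idea, and it is behind the usual bound on
Dobrushin's ergodicity coefficient \cite{Dob}; see \cite{DSBV} for the relation to
rank-one deflation and \cite{H3} for the relation to the geometric lemma of
\cite{H}. Comparison with a virtual system is familiar in synchronization theory
\cite{WS}. Maximizing an exponentially weighted norm is a standard way to prove
inequalities of Halanay's type \cite{Hal}, and one-dimensional projections are
used in \cite{H2,RC,CP}. What appears to be new is equation \eqref{eq:z}, and the
resulting reduction of the whole theorem to one estimate.

We also consider the Cucker-Smale model \cite{CS} with the normalization of Motsch
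and Tadmor \cite{MT},
\begin{equation}\label{eq:CS}
  \dot x_i=v_i,\qquad \dot v_i=\sum_{j=1}^N\psi_{ij}\,(\wt v_j-v_i),
  \qquad i=1,\dots,N,
\end{equation}
with the weights \eqref{psi} and continuous positions and velocities prescribed on
$[-\tm,0]$. Flocking was established for small delays in \cite{CH} and for arbitrary
delays in \cite{H}. We recover it by inserting our estimate into the continuation
argument of \cite{H}.

Section \ref{sec:main} motivates \eqref{eq:z} and states the results.
Section \ref{sec:HK} contains the complete proof of the consensus theorem.
Sections \ref{sec:CS} and \ref{sec:MF} treat the Cucker-Smale model and the
mean-field equations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motivation, hypotheses and main results}\label{sec:main}

The choice of $z$ is suggested by the case $\psi\equiv1$, in which
$\psi_{ij}=1/(N-1)$ for $j\ne i$. The barycenter $z=\frac1N\sum_jx_j$ then solves
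$\dot z+z=\wt z$, and the deviations $u_i=x_i-z$ satisfy
\[
  \dot u_i+u_i=-\frac{1}{N-1}\,\wt u_i .
\]
For $N\ge3$ the delayed term is strictly weaker than the instantaneous damping, so
the deviations decay however long the delay is. For general $\psi$ the equation of
the barycenter involves the column sums of $(\psi_{ij})$, over which we have little
control. Equation \eqref{eq:z} instead drives $z$ only by the part $\mu$ that the
weights have in common. In the example, with $\mu=1/(N-1)$, it is solved by the
barycenter.

Our standing hypotheses are those of \cite{H}: the functions $\psi$ and $\tau$ are
continuous on $[0,\infty)$, and
\begin{equation}\label{hyp}
  0<\psi\le1,\qquad 0\le\tau\le\tm .
\end{equation}
We put $\Psi(\rho):=\min_{[0,\rho]}\psi>0$. Since the denominator in \eqref{psi} is
at most $N-1$,
\begin{equation}\label{lower}
  \psi_{ij}\ge\frac{\Psi(\rho)}{N-1}\qquad\text{whenever } j\ne i
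  \text{ and } |\wt x_j-x_i|\le\rho .
\end{equation}
For $a\in[0,1]$, let $\gamma(a)$ be the solution $C\in[0,1]$ of
\begin{equation}\label{rate}
  (1-C)\,e^{-C\tm}=1-a .
\end{equation}
The left-hand side decreases strictly from $1$ to $0$. Hence $\gamma$ is well
defined, continuous and strictly increasing, with $\gamma(0)=0$ and $\gamma(1)=1$.
The left-hand side is also at least $1-(1+\tm)C$, so $\gamma(a)\ge a/(1+\tm)$.
Finally, we set
\[
  d_x(t):=\max_{i,j}|x_i(t)-x_j(t)|,\qquad
  d_x^0:=\max_{s\in[-\tm,0]}d_x(s),\qquad
  R_x^0:=\max_{s\in[-\tm,0]}\max_i|x_i(s)|,
\]
and define $d_v(t)$, $d_v^0$, $R_v^0$ in the same way from the velocities.

The main result is \cite[Theorem 1]{H}, with the constants that are obtained in its
proof.

\begin{theorem}\label{thm:HK}
Let $N\ge3$ and assume \eqref{hyp}. Every solution of \eqref{eq:HK} satisfies
\[
  d_x(t)\le d_x^0\,e^{-Ct}\quad\text{for all } t\ge0,\qquad\text{where}\quad
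  C=\gamma\Big(\frac{N-2}{N-1}\,\Psi(2R_x^0)\Big)>0 .
\]
In particular, global consensus is reached, and for fixed $R_x^0$ the rate $C$
increases strictly with $N$.
\end{theorem}

For the Cucker-Smale model we need a bound on the displacement of an agent during
one delay. It is provided by
\begin{equation}\label{ell}
  \ell^0:=\max_{s\in[-\tm,0]}\max_j\Big(|x_j(0)-x_j(s)|+(\tm+s)R_v^0\Big).
\end{equation}

\begin{theorem}\label{thm:CS}
Let $N\ge3$, assume \eqref{hyp}, and suppose that some $C\in(0,1)$ satisfies
\begin{equation}\label{cond}
  C=\gamma\Big(\frac{N-2}{N-1}\,\Psi\Big(\ell^0+d_x^0+\frac{d_v^0}{C}\Big)\Big).
\end{equation}
Then every solution of \eqref{eq:CS} with these data flocks:
\begin{equation}\label{flock}
  d_v(t)\le d_v^0\,e^{-Ct},\qquad d_x(t)\le d_x^0+\frac{d_v^0}{C}
  \qquad\text{for all } t\ge0 .
\end{equation}
\end{theorem}

If the data are compatible, that is, $\dot x_j=v_j$ on $[-\tm,0]$, then
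$\ell^0=\tm R_v^0$ and \eqref{cond} is exactly the condition of
\cite[Theorem 2]{H}. That theorem is stated with $\tm R_v^0$ for incompatible data
as well. Its proof, however, uses $|\wt x_j-x_j|\le\tm R_v^0$, which can fail for
such data; we claim the result for them only with $\ell^0$. The distinction does
not affect unconditional flocking.

\begin{corollary}\label{cor}
Let $N\geq 3$ and $\psi(s)=(1+s^2)^{-\beta}$ with $0\le\beta<1/2$. Then every solution of
\eqref{eq:CS} satisfies \eqref{flock} with some $C\in(0,1)$.
\end{corollary}

The mean-field versions of \eqref{eq:HK} and \eqref{eq:CS} are the following
equations for probability measures $f(t)$ on $\R^d$ and $g(t)$ on $\R^{2d}$:
\begin{align}
  \partial_tf+\nabla_x\cdot(Ff)&=0, &
  F(t,x)&:=\frac{\int\psi(|x-y|)(y-x)\,\wt f(\dd y)}{\int\psi(|x-y|)\,\wt f(\dd y)},
  \label{mf:HK}\\
  \partial_tg+v\cdot\nabla_xg+\nabla_v\cdot(Gg)&=0, &
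  G(t,x,v)&:=\frac{\int\psi(|x-y|)(w-v)\,\wt g(\dd y,\dd w)}
                  {\int\psi(|x-y|)\,\wt g(\dd y,\dd w)}.
  \label{mf:CS}
\end{align}
A solution is a narrowly continuous curve of measures on $[-\tm,\infty)$ whose
supports stay bounded on bounded time intervals, and which satisfies the equation
in distributions for $t>0$. Diameters and radii now refer to the supports, or to
their projections $\supp_x$ and $\supp_v$, with suprema in place of maxima.
In the definition \eqref{ell} of $\ell^0$, the term $|x_j(0)-x_j(s)|$ is replaced by
$\dist(y,\supp_xg(0))$, where $y$ ranges over $\supp_xg(s)$.

\begin{theorem}\label{thm:mfHK}
Assume \eqref{hyp}. Every solution of \eqref{mf:HK} satisfies
$d_x(t)\le d_x^0e^{-Ct}$ for all $t\geq0$, with $C=\gamma(\Psi(2R_x^0))>0$.
\end{theorem}

\begin{theorem}\label{thm:mfCS}
Assume \eqref{hyp}, and suppose that some $C\in(0,1)$ satisfies
$C=\gamma(\Psi(\ell^0+d_x^0+d_v^0/C))$. Then every solution of \eqref{mf:CS} with
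these data satisfies \eqref{flock}.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consensus for the Hegselmann-Krause model \eqref{eq:HK}}\label{sec:HK}

Along a given solution the weights are known functions of time. By \eqref{rows},
for every unit vector $e\in\R^d$ the projections $y_i:=e\cdot x_i$ solve the first
equation of the scalar linear system
\begin{equation}\label{lin}
  \dot y_i+y_i=\sum_{j=1}^N\psi_{ij}\,\wt y_j,\qquad\qquad
  \dot z+z=\wt z+\mu\sum_{j=1}^N(\wt y_j-\wt z).
\end{equation}
The second one is a linear delay equation for $z$, so it has a solution for any
continuous datum on $[-\tm,0]$.\footnote{We only use $0\le\mu\le1/(N-1)$, so that
$|1-N\mu|\le1$. Among functions with the given datum, the integrated equation is
then a fixed point problem for a contraction with constant $2/3$ in the norm
$\max_{[0,T]}e^{-3t}|z(t)|$, for any $T>0$.}

\begin{lemma}\label{lem}
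Let $N\geq3$. Suppose that on $[0,T]$ the weights satisfy \eqref{rows} and
$\psi_{ij}\ge\mu\ge0$ for $j\ne i$, and that $y_1,\dots,y_N,z\in C([-\tm,T])$ solve
\eqref{lin}. If $|y_i-z|\le r$ on $[-\tm,0]$ for all $i$, then
\[
  |y_i(t)-z(t)|\le r\,e^{-Ct}\quad\text{for all $i$ and } t\in[0,T],
  \qquad\text{where } C:=\gamma((N-2)\mu).
\]
\end{lemma}

\begin{proof}
Put $u_i:=y_i-z$. Subtracting the two equations in \eqref{lin} and using
\eqref{rows}, we get
\begin{equation}\label{key}
  \dot u_i+u_i=\sum_{j=1}^N(\psi_{ij}-\mu)\,\wt u_j .
\end{equation}
The term $j=i$ has coefficient $-\mu$ and all other coefficients are nonnegative, so
\begin{equation}\label{sum}
  \sum_{j=1}^N|\psi_{ij}-\mu|=\mu+\big(1-(N-1)\mu\big)=1-(N-2)\mu=(1-C)\,e^{-C\tm}.
\end{equation}
Let $K$ be the maximum of $e^{Ct}|u_i(t)|$ over all $i$ and $t\in[-\tm,T]$, and let
it be attained at $(i,t)$. We must show that $K\le r$, which is clear if $t\le0$.
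Let $t>0$. For $s\in[0,t]$ we have $|\wt u_j(s)|\le Ke^{C\tm}e^{-Cs}$, so
\eqref{key} and \eqref{sum} give
$\big|\frac{\dd}{\dd s}\big(e^su_i(s)\big)\big|\le K(1-C)e^{(1-C)s}$.
Integrating over $[0,t]$,
\[
  Ke^{(1-C)t}=e^t|u_i(t)|\le r+K\big(e^{(1-C)t}-1\big),
\]
that is, $K\le r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
We apply the lemma twice to $y_i=e\cdot x_i$, with arbitrary $T>0$ and an arbitrary
unit vector $e$.

\emph{Step 1.} Take $\mu=0$, $z\equiv0$ and $r=R_x^0$. The lemma gives
$|e\cdot x_i|\le R_x^0$ for every $e$, hence $|x_i|\le R_x^0$ at all times.
By \eqref{lower},
\[
  \psi_{ij}\ge\mu:=\frac{\Psi(2R_x^0)}{N-1}\qquad\text{for } j\ne i .
\]

\emph{Step 2.} Take this $\mu$, and let $z$ solve its equation in \eqref{lin} with
the datum $z=\frac12(\max_jy_j+\min_jy_j)$ on $[-\tm,0]$. The lemma applies with
$r=d_x^0/2$, so that for all $i,k$,
\[
  |e\cdot(x_i(t)-x_k(t))|\le|y_i(t)-z(t)|+|y_k(t)-z(t)|\le d_x^0\,e^{-Ct},
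  \qquad C=\gamma((N-2)\mu).
\]
Since $e$ is arbitrary, $d_x(t)\le d_x^0e^{-Ct}$. The rate increases with $N$
because $\frac{N-2}{N-1}$ and $\gamma$ are strictly increasing.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Flocking for the Cucker-Smale model \eqref{eq:CS}}\label{sec:CS}

The projected velocities $e\cdot v_i$ also solve the first equation of \eqref{lin}.
Thus Step 1 above gives $|v_i|\le R_v^0$ at all times, and Step 2 shows that
\begin{equation}\label{impl}
  \psi_{ij}\ge\mu\geq0\ \text{ on } [0,T] \text{ for } j\neq i
  \quad\Longrightarrow\quad
  d_v(t)\le d_v^0\,e^{-\gamma((N-2)\mu)\,t}\ \text{ on } [0,T].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:CS}]
We first check that $|\wt x_j-x_j|\le\ell^0$. Let $t\geq0$ and $s:=t-\tau(t)$.
If $s\ge0$, then $|x_j(t)-x_j(s)|\le\tm R_v^0\le\ell^0$. If $s<0$, then
$t\le\tm+s$, and
\[
  |x_j(t)-x_j(s)|\le tR_v^0+|x_j(0)-x_j(s)|\le\ell^0 .
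\]

If $d_v^0=0$, then \eqref{impl} with $\mu=0$ gives $d_v\equiv0$, and \eqref{flock}
follows. Otherwise $d_x(0)<D:=d_x^0+d_v^0/C$. Consider any $T>0$ such that
$d_x\le D$ on $[0,T]$. On this interval $|\wt x_j-x_i|\le\ell^0+D$, so
\eqref{lower}, \eqref{cond} and \eqref{impl} give $d_v(t)\le d_v^0e^{-Ct}$.
Consequently,
\[
  d_x(T)\le d_x^0+\int_0^Td_v(t)\,\dd t
  \le d_x^0+\frac{d_v^0}{C}\big(1-e^{-CT}\big)<D .
\]
So there is no first time at which $d_x$ reaches $D$. Every $T>0$ is therefore
admissible, which proves \eqref{flock}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\Psi=\psi$. The right-hand side of \eqref{cond} is continuous in $C\in(0,1]$
and smaller than $1$. Since $\gamma(a)\ge a/(1+\tm)$, it is at least $c\,C^{2\beta}$
for some $c>0$, and hence exceeds $C$ when $C$ is small. By the intermediate value
theorem, \eqref{cond} has a solution in $(0,1)$.
\end{proof}

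%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Consensus and flocking for the mean-field equations}\label{sec:MF}

In \cite{H} the mean-field results are deduced from the discrete ones through a
stability estimate in the Wasserstein distance. We instead repeat the proof of
Lemma \ref{lem} along characteristics.

Fix $T>0$. There is a compact set $\Gamma\subset C([0,T];\R^d)$ of solutions of
$\dot X=F(t,X)$ such that
\begin{equation}\label{char}
  \supp f(t)=\{X(t):X\in\Gamma\}\qquad\text{for } t\in[0,T].
\end{equation}
If $f$ is transported by a flow, these are simply the trajectories starting in
$\supp f(0)$. In general we use the superposition principle
\cite[Theorem 8.2.1]{AGS}: a narrowly continuous curve of probability measures that
solves a continuity equation, with a Borel field bounded on its supports, consists
of the time marginals of a probability measure $\eta$ on paths that is concentrated
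on integral curves. Take $\Gamma:=\supp\eta$. Its elements stay in the supports
of $f$, and they are integral curves because $F$ is continuous. Hence $\Gamma$ is
compact by the Arzel\`a-Ascoli theorem, and \eqref{char} follows. The same applies
to \eqref{mf:CS} in phase space.

\begin{proof}[Proof of Theorem \ref{thm:mfHK}]
The kernel $k(t,x,y):=\psi(|x-y|)\big/\int\psi(|x-y'|)\,\wt f(\dd y')$ satisfies
$k\ge\psi(|x-y|)$ and $\int k\,\wt f(\dd y)=1$. Suppose that $k\ge a\geq0$ for
$t\in[0,T]$, $x\in\supp f(t)$ and $y\in\supp\wt f(t)$. Fix a unit vector $e$, and let
$z$ solve
\[
  \dot z+z=\wt z+a\int(e\cdot y-\wt z)\,\wt f(\dd y)
\]
in integrated form, with a bounded Borel datum on $[-\tm,0]$. It exists by the
contraction argument of Section \ref{sec:HK}. For $X\in\Gamma$, the function
$u:=e\cdot X-z$ satisfies, almost everywhere,
\[
  \dot u+u=\int\big(k(t,X,y)-a\big)(e\cdot y-\wt z)\,\wt f(\dd y),
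  \qquad \int|k-a|\,\wt f(\dd y)=1-a .
\]
These identities take the place of \eqref{key} and \eqref{sum}. Let $C:=\gamma(a)$,
and let $K$ be the supremum of $e^{Ct}|e\cdot y-z(t)|$ over $t\in[-\tm,T]$ and
$y\in\supp f(t)$. Assume that $|e\cdot y-z(t)|\le r$ for such pairs with $t\le0$.
If $K>r$, then by \eqref{char} the supremum is attained at some $t\in(0,T]$ and
$y=X(t)$, and the computation in Lemma \ref{lem} gives $K\le r$, a contradiction.
Thus $K\le r$.

As before, we use this twice. With $a=0$ and $z\equiv0$ it shows that all supports
lie in the closed ball of radius $R_x^0$ about the origin, so that $a=\Psi(2R_x^0)$
is admissible. With this $a$, we take for $z(s)$, $s\in[-\tm,0]$, the midpoint of
the smallest interval containing $e\cdot\supp f(s)$. The endpoints are
semicontinuous in $s$, so this datum is Borel. Then $r=d_x^0/2$ is admissible, and
$d_x(t)\le d_x^0e^{-Ct}$ follows as in Step 2.
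\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mfCS}]
Repeat the preceding argument with $\wt g$ in place of $\wt f$, with $e\cdot w$ in
place of $e\cdot y$, and with $u=e\cdot V-z$ for a characteristic $(X,V)$. It shows
that all velocities are bounded by $R_v^0$, and that $k\ge a$ on $[0,T]$ implies
$d_v(t)\le d_v^0e^{-\gamma(a)t}$ there. As in Section \ref{sec:CS}, every point of
$\supp_x\wt g(t)$ lies within distance $\ell^0$ of $\supp_xg(t)$, so that
$k\ge\Psi(\ell^0+d_x(t))$ on the supports. By the analogue of \eqref{char}, the
function $d_x$ is continuous for $t\geq0$ and satisfies
$d_x(T)\le d_x^0+\int_0^Td_v\,\dd t$. The continuation argument in the proof of
Theorem \ref{thm:CS} now gives \eqref{flock}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
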